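\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\pt}{\partial_\tau}
\newcommand{\pl}{\partial_\ell}

\begin{document}
\title[Stability of invariant Ricci flow from one energy inequality]
{Stability of locally $\mathbb{R}^N$-invariant Ricci flow\\ from one energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knopf used center manifold theory to prove the asymptotic stability of locally
$\R^N$-invariant Ricci flow near model solutions over a hyperbolic manifold, the round
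$2$-sphere, and the circle. We deduce all three results from a single energy inequality,
applied to tensors that vanish on stationary solutions. The proof needs no invariant
manifold, no parameterization of the stationary solutions, and no long-time control of a
harmonic map flow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Limits of Ricci flows that collapse with bounded curvature have continuous local
symmetries. Lott \cite{Lott} used this fact to describe the long-time behavior of
$3$-dimensional solutions with curvature $O(t^{-1})$ and diameter $O(t^{1/2})$. His models
are flows on bundles $\R^N\hookrightarrow\mathcal M\to\B^n$ that are invariant under local
translations of the fibers. Knopf \cite{Knopf} proved three stability theorems for such
models, with $N=1$ or $n=1$. Here we give a short proof of all three. We start with the
equations.

If $N=1$, an invariant metric $g+e^{2u}(dy+A)^2$ on $\B\times\R$ consists of a metric $g$, a
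$1$-form $A$, and a function $u$ on the closed connected base $\B$. Put $F=dA$ and
$\Theta_{ij}=e^{2u}g^{k\ell}F_{ik}F_{j\ell}+2\nabla_iu\nabla_ju$. The rescaled flow is
\begin{equation}\label{flow}
\begin{aligned}
\pt g&=-2\Rc+\Theta+\varkappa g,\\
\pt A&=-\delta F+2\iota_{\nabla u}F+\tfrac{\varkappa}{2}A,\\
\pt u&=\Delta u-\tfrac14e^{2u}|F|^2.
\end{aligned}
\end{equation}
The \emph{$\varkappa$-rescaled flow} has $\varkappa=-1$. For the \emph{volume-rescaled
flow} on $\B=\mathcal S^2$, $\varkappa(\tau)$ is the mean value of $R-\frac12\tr\Theta$.

Let $\sigma(\tau)=\exp(\frac12\int_0^\tau\varkappa)$. If $\psi$ is a diffeomorphism and
$\omega$ is a closed $1$-form, both independent of $\tau$, then
\begin{equation}\label{gauge}
(g,A,u)\longmapsto(\psi^*g,\ \psi^*A+\sigma\omega,\ \psi^*u)
\end{equation}
takes solutions to solutions. When $\omega=df$ we call this a \emph{change of gauge}. We
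allow $\psi$ and $f$ to be merely $C^2$.

\begin{example}\label{pure}
If $(g_*,0,u_*)$ is stationary, then $(g_*,\sigma\,df,u_*)$ is a solution. On the sphere it
diverges unless $df=0$. Over a hyperbolic base it decays, but it is never smoother than
$df$. Likewise, the flow does not smooth the pullback of $g_*$ by a nonsmooth
diffeomorphism.
\end{example}

If $n=1$, fix $\Lambda\in\mathrm{GL}(N,\R)$. The expression
$\mathbf g=u\,dx^2+2(GA)_i\,dx\,dy^i+G_{ij}\,dy^idy^j$ descends to the mapping torus of
$\Lambda$ when
\begin{equation}\label{twist}
u(x+1)=u(x),\qquad A(x+1)=\Lambda^{-1}A(x),\qquad G(x+1)=\Lambda^TG(x)\Lambda .
\end{equation}
Primes will denote $x$-derivatives, and the index $0$ refers to $x$. One calls $G_*$
\emph{harmonic-Einstein} if $P_*=G_*^{-1}G_*'$ is constant. Put $s=\frac12\tr P_*^2$. As in
\cite{Knopf}, flat models are excluded, so $s>0$. Given $a,b>0$, let $V$ be the vector field
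$\mathbf g$-dual to $\frac a2u'\,dx+b\,(GA')_i\,dy^i$. The \emph{holonomy-rescaled flow} is
\begin{equation}\label{torus}
\begin{aligned}
\pt u&=\tfrac12\tr\big((G^{-1}G')^2\big)-su+(\mathcal L_V\mathbf g)_{00},\\
\pt A^i&=-\tfrac s2A^i+G^{ij}(\mathcal L_V\mathbf g)_{j0},\\
\pt G_{ij}&=u^{-1}(G''-\Gamma^0_{00}G'-G'G^{-1}G')_{ij}+(\mathcal L_V\mathbf g)_{ij},
\end{aligned}
\end{equation}
where $\Gamma$ is the connection of $\mathbf g$. Knopf takes $b=1$ and $a$ large. We say
$\Lambda$ is \emph{exceptional} if exactly one of its eigenvalues, counted with
multiplicity, lies off the unit circle, and that eigenvalue is positive. This cannot happen
if $|\det\Lambda|=1$, so it never happens for torus bundles.

The proof in \cite{Knopf} works in a parabolic gauge. It applies Simonett's center manifold
theorem \cite{Simonett} in a scale of interpolation spaces and identifies the center
manifold, using Teichm\"uller theory for surfaces. For $N=1$ it then removes the gauge by
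long-time estimates for harmonic map flow, including Topping's \cite{Topping}. Williams
\cite{Williams} extended this method to other systems. Two general theorems avoid center
manifolds. Pr\"uss, Simonett, and Zacher \cite{PSZ} combine maximal regularity with a normal
form along the manifold of equilibria. Stolarski and Waldron \cite{SW}, whose approach is
the closest to ours, show that the velocity of a parabolic flow is almost orthogonal to the
kernel of its self-adjoint linearization, and therefore decays. Both theorems require a
parabolic gauge for all time, together with a proof that the kernel is tangent to a manifold
of equilibria.

We estimate instead a \emph{defect} $S$, a short list of tensors that vanish on all the
expected limits. The deformations of a model that make center manifolds necessary do not
change $S$. A linear inequality for $S$ then bounds the length of the whole trajectory. For
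\eqref{flow}, we use a parabolic gauge only for short-time existence.

Several ingredients are borrowed. Deducing convergence from decay of curvature goes back to
Hamilton \cite{Ham82}, and in $L^2$ near stable Einstein metrics to Ye \cite{Ye}. Bounding
length by the drop in an energy is familiar from Simon \cite{Simon}. The hyperbolic case
rests on Koiso's inequality \cite{Koiso}, as it does in \cite{Knopf}. The use of the
Kazdan--Warner identity to suppress the first spherical harmonics of the curvature is due to
Chen \cite{Chen}; see also Struwe \cite{Struwe}. For earlier estimates on torus bundles, see
\cite{HI,LS}.

In the following statements, $\theta\in(0,1)$ is arbitrary and $\mathfrak h^{1+\theta}$ is
the closure of $C^\infty$ in $C^{1+\theta}$. For nonsmooth data, the solution of
\eqref{flow} means, as in \cite{Knopf}, the one obtained by DeTurck's construction.

\begin{theorem}\label{T1}
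Let $g_*$ have constant sectional curvature $-1/(2(n-1))$ on $\B^n$, and let $u_*$ be
constant. For all initial data in some $\mathfrak h^{1+\theta}$ neighborhood of
$(g_*,0,u_*)$, the solution of $\varkappa$-rescaled flow exists for all $\tau\ge0$. After
one change of gauge, it converges exponentially fast in $C^3$ to $(g_\infty,0,u_\infty)$,
with $g_\infty$ hyperbolic and $u_\infty$ constant. For smooth data, no change of gauge is
needed.
\end{theorem}

\begin{theorem}\label{T2}
Let $g_*$ have constant positive curvature on $\mathcal S^2$, and let $u_*$ be constant. For
all initial data in some $\mathfrak h^{1+\theta}$ neighborhood of $(g_*,0,u_*)$, the
solution of volume-rescaled flow exists for all $\tau\ge0$. After one change of gauge, it
converges exponentially fast in $C^3$ to $(g_\infty,0,u_\infty)$, with $g_\infty$ of
constant positive curvature and $u_\infty$ constant. For smooth data, one may take
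$\psi=\mathrm{id}$.
\end{theorem}

\begin{theorem}\label{T3}
Let $G_*$ be harmonic-Einstein with $s>0$. Let $a>0$ and $0<b\le1$, with $b<1$ if $\Lambda$
is exceptional. For all initial data in some $\mathfrak h^{1+\theta}$ neighborhood of
$(1,0,G_*)$, the unique solution of holonomy-rescaled flow exists for all $\tau\ge0$ and
converges exponentially fast in $C^3$ to $(1,0,G_\infty)$, with $G_\infty$
harmonic-Einstein.
\end{theorem}

Knopf asserts convergence in $C^{2+\rho}$, $0<\rho<1$, for some $\theta\in(\rho,1)$. Our
statements cover all $\rho$ and $\theta$ at once. They also make corrections that cannot be
avoided. The change of gauge is not mentioned in the statements of \cite{Knopf}, but
Example~\ref{pure} shows that they must be read with it. In the third theorem, \cite{Knopf}
takes $A$ to be periodic. We use \eqref{twist}, because for periodic $A$ the first equation
of \eqref{torus} is in general not defined on the circle. With \eqref{twist}, the conclusion
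is false when $\Lambda$ is exceptional and $b=1$; see Remark~\ref{sharp}.

Section~\ref{general} contains the energy inequality and the short-time theory.
Sections~\ref{hyp}, \ref{sph}, and~\ref{circ} prove Theorems~\ref{T1}, \ref{T2},
and~\ref{T3}. In each we define the defect, compute its evolution, prove an $L^2$
inequality, and identify the limit.

\section{Stability from decay of a defect}\label{general}

\subsection{Sobolev spaces}

Fix an integer $m>n/2+3$, so that $H^m\subset C^3$ and $H^m$ is an algebra. On a Euclidean
vector bundle over $\B$ with a fixed metric connection $D$, let
$(S,T)_j=((1+D^*D)^jS,T)_{L^2}$, with norm $\|\cdot\|_j$. We omit the subscript $j=0$. Note
that $|(S,T)_{m+1}|\le\|S\|_m\|T\|_{m+2}$. We use the usual product and composition
estimates, in particular $\|S*S\|_{m+2}\le C\|S\|_{m+1}\|S\|_{m+2}$.

Let $L$ be a second-order linear operator with smooth coefficients. Suppose that its
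principal part is a positive multiple of the Laplacian on each summand of an orthogonal
splitting of the bundle. By G\aa rding's inequality, there are $c,K>0$ with
\begin{equation}\label{garding}
(LS,S)_{m+1}\le-2c\|S\|_{m+2}^2+K\|S\|^2 .
\end{equation}

\subsection{A general convergence lemma}

\begin{lemma}\label{main}
For $1\le\tau<T$, let $S(\tau)$ be a smooth family of sections and $w(\tau)$ a $C^1$ path
in a Banach space. Put $r=|w|+\|S\|_{m+1}$. Suppose there are $r_0,C_0,\gamma>0$ such that,
whenever $r\le r_0$,
\begin{enumerate}
\item[(a)] $|\pt w|\le C_0\|S\|_{m+2}$,
\item[(b)] $\|\pt S-LS\|_m\le C_0r\|S\|_{m+2}$,
\item[(c)] $(LS,S)\le-\gamma\|S\|^2$.
\end{enumerate}
Then there are $\varepsilon,C,\mu>0$, depending only on $L,m,r_0,C_0,\gamma$, such that
$r(1)\le\varepsilon$ implies
\[
r(\tau)\le Cr(1),\qquad
\|S(\tau)\|_{m+1}+\int_\tau^T|\pt w|\le Ce^{-\mu\tau}r(1)\qquad(1\le\tau<T).
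\]
\end{lemma}

\begin{proof}
Let $M=K/\gamma$ and $y=(\|S\|_{m+1}^2+M\|S\|^2)^{1/2}$. Choose $r_1\in(0,r_0]$ with
$(1+M)C_0r_1\le c$. As long as $r\le r_1$, \eqref{garding}, (b), and (c) give
\[
\tfrac12\pt(y^2)\le-2c\|S\|_{m+2}^2+(K-M\gamma)\|S\|^2+(1+M)C_0r\|S\|_{m+2}^2
\le-c\|S\|_{m+2}^2 .
\]
If $y$ reaches zero, it stays zero. Otherwise, since $y\le\sqrt{1+M}\,\|S\|_{m+2}$,
\[
\pt y\le-c_1\|S\|_{m+2}\le-\mu y,\qquad c_1=\frac{c}{\sqrt{1+M}},\quad\mu=\frac c{1+M}.
\]
By (a), $|\pt w|\le-(C_0/c_1)\,\pt y$. Thus $|w|+(C_0/c_1)y$ is nonincreasing, and
$r\le Cr(1)$. If $C\varepsilon<r_1$, then $r$ never reaches $r_1$. Integrating the
inequalities for $\pt y$ and $|\pt w|$ finishes the proof.
\end{proof}

Condition (c) concerns only the sections $S(\tau)$ that actually occur. The operator $L$ may
be unstable on other sections. We call a term \emph{negligible} if its $H^m$ norm is at most
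$Cr\|S\|_{m+2}$ when $r$ is small, and we write $\equiv$ for equality up to negligible
terms. Thus (b) says $\pt S\equiv LS$.

\subsection{Short-time prerequisites}\label{short}

The only existence theorem we need is the standard local one. See \cite[Chapter~8]{Lunardi}
or \cite{Amann} for existence, uniqueness, and Lipschitz dependence on the data. The higher
derivative bounds are the interior Schauder estimates on cylinders of size $\sqrt\tau$.

\begin{proposition}\label{local}
On a closed manifold, consider a system
$\pt z=\alpha^{ij}(x,z)D_iD_jz+f(x,z,Dz)$ with smooth coefficients that has $z=0$ as a
solution. Suppose $z$ splits into blocks, on each of which $\alpha^{ij}$ is scalar and
positive definite. The term $f$ may also depend smoothly on integrals of smooth functions of
$(x,z,Dz)$. Then every sufficiently small $z_0\in\mathfrak h^{1+\theta}$ is the initial
value of a unique solution that lies in $C([0,1],\mathfrak h^{1+\theta})$ and is smooth for
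$\tau>0$. It is smooth up to $\tau=0$ if $z_0$ is smooth, and
\[
\|z(\tau)\|_{C^j}\le C_j\,\tau^{(1+\theta-j)/2}\|z_0\|_{C^{1+\theta}}\qquad(j\ge2).
\]
\end{proposition}

This applies directly to \eqref{torus}, as \eqref{reduced} below shows. For \eqref{flow} we
use DeTurck's trick \cite{DeTurck}. Here $D$ is the Levi-Civita connection of $g_*$.

\begin{lemma}\label{start}
If the initial data are $\varepsilon$-close to $(g_*,0,u_*)$ in $\mathfrak h^{1+\theta}$,
with $\varepsilon$ small, then \eqref{flow} has a solution on $[0,1]$. After a change of
gauge, which is smooth if the data are, the solution is smooth for $\tau>0$ and is
$C_j\varepsilon$-close to the model in each $C^j$ at $\tau=1$. Moreover, a smooth solution
continues for one unit of time from any time at which $(g-g_*,F,u-u_*)$ is sufficiently
small in $H^m$.
\end{lemma}

\begin{proof}
Let $W^k=g^{ij}(\Gamma-\Gamma_*)^k_{ij}$ and $\chi=g^{ij}D_iA_j$. Add
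$(\mathcal L_Wg,\ \iota_WF+d\chi,\ W(u))$ to the right side of \eqref{flow}. All three
equations then have principal part $g^{ij}D_iD_j$. In the volume-rescaled case,
Gauss--Bonnet expresses $\varkappa$ through integrals involving only first derivatives. So
Proposition~\ref{local} gives a solution $(\hat g,\hat A,\hat u)$. Solve the ordinary
differential equations
\[
\pt\varphi=-W\circ\varphi,\qquad
\pt\eta=\tfrac\varkappa2\eta-\varphi^*(\chi-\hat A(W)),\qquad
\varphi(1)=\mathrm{id},\quad\eta(1)=0 .
\]
By Cartan's formula, $(\varphi^*\hat g,\varphi^*\hat A+d\eta,\varphi^*\hat u)$ is a smooth
solution of \eqref{flow} on $(0,1]$, equal to $(\hat g,\hat A,\hat u)$ at $\tau=1$. The
$C^2$ norms of $W$ and $\chi-\hat A(W)$ are $O(\tau^{\theta/2-1})$, which is integrable.
Hence $\varphi$ and $\eta$ extend to $\tau=0$ in $C^2$, and smoothly if the data are smooth.
The initial value of this solution therefore differs from the given data by a change of
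gauge. Undoing that change gives the required solution. Smooth solutions are unique by the
usual short-time argument \cite[\S6]{Ham95}.

For the last assertion, use \eqref{gauge} to remove the closed part of $A$ in its Hodge
decomposition for $g_*$. What remains is bounded in $H^m$ by $C\|F\|_m$, so the first
assertion applies.
\end{proof}

In each application of Lemma~\ref{main}, $r$ will be bounded by a multiple of the $C^{m+3}$
distance to the model. So $r(1)$ is small for initial data near the model in
$\mathfrak h^{1+\theta}$. Also, smallness of $r$ will allow the solution to be continued for
a unit of time, by Lemma~\ref{start} or Proposition~\ref{local}. Once (a)--(c) are checked,
it follows that \emph{the solution exists for all time, $S$ decays exponentially in
$H^{m+1}$, and $w$ converges exponentially to a limit near $0$.}

\section{The case $N=1$: hyperbolic base}\label{hyp}

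\subsection{The defect and its evolution}

In this section and the next, norms are those of $g_*$, and
\[
w=(g-g_*,\,u-u_*)\in H^{m+2}\times H^m,\qquad S=(E,F,du).
\]
Here we take $E=-2\Rc-g$. Since $du$ is part of $S$, both $g-g_*$ and $u-u_*$ are $O(r)$ in
$H^{m+2}$. Consequently
\begin{equation}\label{theta}
\|\Theta\|_{m+2}\le Cr\|S\|_{m+2},
\end{equation}
and replacing $g$ by $g_*$ in a Laplacian applied to $S$ changes it by a negligible term.
Let $\Delta_L$ be the Lichnerowicz Laplacian, and let $\Delta_H=-(d\delta+\delta d)$.

\begin{lemma}\label{hypev}
Conditions \textup{(a)} and \textup{(b)} hold for the following operator, computed with
$g_*$:
\[
LS=(\Delta_LE-E,\ \ \Delta_HF-\tfrac12F,\ \ \Delta_H\,du).
\]
\end{lemma}

\begin{proof}
The equations $\pt g=E+\Theta$ and $\pt u=-\delta\,du-\frac14e^{2u}|F|^2$ give (a). Taking
$d$ of the last two equations in \eqref{flow}, we get
\begin{equation}\label{forms}
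\pt F=\Delta_HF+\tfrac\varkappa2F+2d(\iota_{\nabla u}F),\qquad
\pt\,du=\Delta_H\,du-\tfrac14d(e^{2u}|F|^2).
\end{equation}
The last term in each equation is negligible. Let $\Rc'$ be the linearization of $\Rc$ at
$g$. Scale invariance gives $\Rc'(g)=0$, and Hamilton's evolution equation for the Ricci
tensor \cite{Ham82} says $\Rc'(-2\Rc)=\Delta_L\Rc$. Since $\Delta_Lg=0$,
\[
\pt E=\Delta_LE-E-\Theta-2\Rc'(\Theta).
\]
The terms containing $\Theta$ are negligible by \eqref{theta}.
\end{proof}

\subsection{Linear stability of the defect}

\begin{lemma}\label{hypst}
Condition \textup{(c)} holds.
\end{lemma}

\begin{proof}
We have $(\Delta_HF,F)\le0$. Also $(\Delta_H\,du,du)=-\|\Delta u\|^2\le-c\|du\|^2$ by the
Poincar\'e inequality. Put $\kappa=1/(2(n-1))$. For a symmetric tensor $h$ with $g_*$-trace
$H$, one has $\Delta_Lh-h=\Delta h+2\kappa(h-Hg_*)$. Cauchy--Schwarz, followed by
integration by parts and commutation of derivatives, gives Koiso's inequality
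\[
\|Dh\|^2\ge\int D_kh_{ij}\,D^ih^{kj}=\|\delta h\|^2+\kappa(n\|h\|^2-\|H\|^2).
\]
Therefore
\begin{equation}\label{koiso}
(\Delta_Lh-h,h)=-\|Dh\|^2+2\kappa(\|h\|^2-\|H\|^2)
\le-\kappa\big((n-2)\|h\|^2+\|H\|^2\big).
\end{equation}
Take $h=E$. For $n\ge3$ we are done. For $n=2$, the tensor $E=-(R+1)g$ is a multiple of $g$,
so $|H|\ge|E|$ when $r$ is small.
\end{proof}

The last sentence is what replaces Teichm\"uller theory.

\subsection{Convergence and stability of $\varkappa$-rescaled flow}

\begin{proof}[Proof of Theorem~\ref{T1}]
\textsc{Step 1.} Work in the gauge of Lemma~\ref{start}. By Lemmas~\ref{hypev}
and~\ref{hypst} and Section~\ref{short}, the solution exists for all time and $(g,u)$
converges exponentially in $H^{m+2}\times H^m$. The limit has
$\Rc(g_\infty)=-\frac12g_\infty$ and $du_\infty=0$. Next,
\begin{equation}\label{ode}
\pt A=\tfrac\varkappa2A+J,\qquad\|J\|_m\le C\|S\|_{m+1}\le Ce^{-\mu\tau}.
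\end{equation}
Since $\varkappa=-1$, $A$ decays exponentially in $H^m$. A smooth change of gauge preserves
exponential convergence, because $\sigma=e^{-\tau/2}$. This gives the assertion about smooth
data.

\textsc{Step 2.} It remains to see that $g_\infty$ is hyperbolic, which is automatic for
$n\le3$. For larger $n$ it follows from Koiso's local rigidity theorem, whose proof we
recall. The linearization of the tension field at the identity map of $(\B,g_*)$ is the
invertible operator $X\mapsto\Delta X-\frac12X$. By the implicit function theorem, there is
a harmonic diffeomorphism $\psi:(\B,g_\infty)\to(\B,g_*)$ close to the identity in
$C^{3,1/2}$. The metric $g_*+h=\psi_*g_\infty$ is Einstein and has $W=0$, and $h$ is small
in $C^2$. So the Ricci--DeTurck operator vanishes on it:
\[
0=\Delta_Lh-h+O(|h||D^2h|+|Dh|^2+|h|^2).
\]
Pair this with $h$. For $n\ge3$, the two expressions in \eqref{koiso} together give
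$(\Delta_Lh-h,h)\le-c\|h\|_1^2$. Hence $c\|h\|_1^2\le C\|h\|_{C^2}\|h\|_1^2$, and $h=0$.
\end{proof}

\section{The case $N=1$: spherical base}\label{sph}

\subsection{The defect and its evolution}

Let $g_*$ have curvature $k>0$. Volume-rescaled flow preserves area, so by Gauss--Bonnet the
mean scalar curvature $\bar R$ is constant in time. Keep $w$ and $S$ as before, but with
$E=R-\bar R$. Then
\[
\pt g=-Eg+\Theta_0,\qquad\Theta_0=\Theta-\tfrac12\,\overline{\tr\Theta}\,g,
\]
where the bar denotes the mean, and $\Theta_0$ also satisfies \eqref{theta}. This gives (a).
The linearization of scalar curvature is
$R'(h)=-\Delta\tr h+\dv\dv h-\langle\Rc,h\rangle$, so
\[
\pt E=\Delta E+RE+R'(\Theta_0).
\]
Both $R$ and $\varkappa$ equal $2k+O(r)$ in $H^m$. Together with \eqref{forms}, this gives
(b) for
\[
LS=(\Delta E+2kE,\ \ \Delta_HF+kF,\ \ \Delta_H\,du).
\]

\subsection{Linear stability of the defect}

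We use the Kazdan--Warner identity \cite{KW,BE}: for any smooth metric $g$ on
$\mathcal S^2$ and any conformal vector field $X$ of $g$, one has $\int X(R)\,d\mu_g=0$. By
uniformization, these vector fields form a $6$-dimensional space.

\begin{lemma}\label{sphst}
Condition \textup{(c)} holds.
\end{lemma}

\begin{proof}
The eigenvalues of $-\Delta$ are $0,2k,6k,\dots$. The form $du$ is treated as in
Lemma~\ref{hypst}. Since $F$ is exact, $*F$ has mean zero, and so
$(\Delta_HF+kF,F)\le-k\|F\|^2$. Let $E_0$ be the projection of $E$ onto the first two
eigenspaces. Then
\[
(\Delta E+2kE,E)\le2k\|E_0\|^2-4k\|E-E_0\|^2,
\]
so it suffices to show that $\|E_0\|\le Cr\|E\|$. The constant component obeys this bound
because $\int E\,d\mu_g=0$.

Let $\mathcal D_gX$ be the trace-free part of $\mathcal L_Xg$, and let $\Pi$ be the $L^2$
projection onto $\ker\mathcal D_{g_*}$. If $\mathcal D_gX=0$, the elliptic estimate gives
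\[
\|X-\Pi X\|_1\le C\|(\mathcal D_{g_*}-\mathcal D_g)X\|\le Cr\|X\|_1 .
\]
So $\Pi:\ker\mathcal D_g\to\ker\mathcal D_{g_*}$ is injective, and hence bijective, as both
spaces have dimension $6$. Let $\phi$ be a first spherical harmonic with $\|\phi\|=1$. Its
gradient $D\phi$ is conformal for $g_*$ and has divergence $-2k\phi$. Thus $g$ has a
conformal field $X$ with $\|X-D\phi\|_1\le Cr$, and
\[
0=-\int X(R)\,d\mu_g=\int E\,\dv_gX\,d\mu_g=-2k(E,\phi)+O(r\|E\|).\qedhere
\]
\end{proof}

\subsection{Convergence and stability of volume-rescaled flow}

\begin{proof}[Proof of Theorem~\ref{T2}]
As before, in the gauge of Lemma~\ref{start} the solution exists for all time and $(g,u)$
converges exponentially. The limit has $R=\bar R>0$ and $du_\infty=0$. Equation \eqref{ode}
still holds, but now $\sigma$ is increasing for $\tau\ge1$. So the particular solution
\[
A^\circ(\tau)=-\sigma(\tau)\int_\tau^\infty\sigma(t)^{-1}J(t)\,dt
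\]
decays exponentially in $H^m$, and $A-A^\circ=\sigma\omega$ for a fixed $1$-form $\omega$.
Since $\sigma\,d\omega=F-dA^\circ\to0$, the form $\omega$ is closed, and hence exact.
Replacing $A$ by $A^\circ$ is therefore a change of gauge. For smooth data, the
diffeomorphism from Lemma~\ref{start} is smooth, and undoing it does not affect convergence.
\end{proof}

\section{The case $n=1$: mapping tori}\label{circ}

\subsection{Holonomy-rescaled flow}

We first record what the holonomy determines.

\begin{lemma}\label{hol}
If $G$ satisfies \eqref{twist} and $Y=G^{-1}G'$ is constant, then the eigenvalues of $Y$ are
$2\log|\lambda_i|$, where $\lambda_i$ are the eigenvalues of $\Lambda$. In particular,
$\frac12\tr Y^2=s$.
\end{lemma}

\begin{proof}
The matrix $Y$ is self-adjoint for $G(0)$. By \eqref{twist}, it commutes with $\Lambda$, and
$\Lambda^TG(0)\Lambda=G(0)e^Y$. So $\Lambda$ preserves the $p$-eigenspace of $Y$ and
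multiplies lengths there by $e^{p/2}$.
\end{proof}

Put $\nu=u-A^TGA$. From the definition of $\mathbf g$,
\[
\xi:=V^0=\frac{\frac a2u'-bA^TGA'}{\nu},\qquad
\Gamma^0_{00}=\frac{\frac12u'-A^T(GA)'}{\nu},
\]
and the $00$, $j0$, and $ij$ components of $\mathcal L_V\mathbf g$ are
\begin{equation}\label{lie}
au''-\xi u'-2(bA'-\xi A)^T(GA)',\qquad bGA''+\xi G'A,\qquad\xi G'.
\end{equation}
Let $\pl=u^{-1/2}\partial_x$, and define
\[
P=G^{-1}\pl G,\qquad Z=\pl P,\qquad E=\tfrac12\tr P^2-s .
\]
Write $\Q$ for any sum of terms that have at least two factors from $u',A,A'$, with
coefficients smooth in $u,A,G,G'$. By \eqref{lie}, system \eqref{torus} reads
\begin{equation}\label{reduced}
\pt u=au''+uE+\Q,\qquad\pt A=bA''-\tfrac s2A+\Q,\qquad G^{-1}\pt G=Z+\beta P,
\end{equation}
where $\beta=\frac a2u^{-1/2}u'+\Q$.

\subsection{The defect and its evolution}

Set $v=\sqrt a\,u'$ and
\[
w=(u-1,\,G-G_*)\in H^m\times H^{m+2},\qquad S=(E,Z,v,A,A').
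\]
These are sections of bundles over $\R/\mathbb Z$; for instance,
$Z(x+1)=\Lambda^{-1}Z(x)\Lambda$. We measure them with $G_*$, so that $|A|^2=A^TG_*A$ and
$\langle Y,Z\rangle=\tr(G_*^{-1}Y^TG_*Z)$. Since $u'$, $A'$, and $u^{-1/2}P'=Z$ are
controlled by $S$, all of $u,A,G,P$ are $O(r)$-close to the model in $H^{m+2}$. Hence
$\|\Q\|_{m+2}\le Cr\|S\|_{m+2}$, and \eqref{reduced} gives (a).

\begin{lemma}\label{circev}
Condition \textup{(b)} holds, with $L$ given by the right sides of
\begin{align*}
\pt E&\equiv E''-sE,&\pt Z&\equiv Z''+[P_*,Z']-\tfrac12\tr(P_*Z)P_*,\\
\pt v&\equiv av''+\sqrt a\,\tr(P_*Z),&\pt B&\equiv bB''-\tfrac s2B\qquad(B=A,A').
\end{align*}
\end{lemma}

\begin{proof}
We have $\pl E=\tr(PZ)$. The equations for $v$, $A$, and $A'$ now follow from
\eqref{reduced} and its $x$-derivative. Next, write $u^{-1}\pt u=E+2\pl\beta+\zeta$. The
terms $au''$ cancel in the definition of $\zeta$, leaving only terms of the types $\Q$ and
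$\Q'$. So $\|\zeta\|_{m+1}\le Cr\|S\|_{m+2}$. Using
$[\pt,\pl]=-\frac12(u^{-1}\pt u)\pl$, we compute
\begin{align*}
\pt P&=\pl(Z+\beta P)+[P,Z]-\tfrac12(E+2\pl\beta+\zeta)P\\
&=\pl Z+[P,Z]-\tfrac12EP+(\beta Z-\tfrac12\zeta P).
\end{align*}
The term in parentheses is negligible, even after one differentiation. Therefore
\begin{align*}
\pt E&=\tr(P\,\pt P)\equiv\pl^2E-\tr Z^2-E(E+s),\\
\pt Z&\equiv\pl\pt P\equiv\pl^2Z+[P,\pl Z]-\tfrac12\tr(PZ)P-\tfrac12EZ .
\end{align*}
Now drop the terms quadratic in $S$, and replace $\pl$ and $P$ by $\partial_x$ and $P_*$.
\end{proof}

\subsection{Linear stability of the defect}

\begin{lemma}\label{circst}
Condition \textup{(c)} holds.
\end{lemma}

\begin{proof}
The component $E$ contributes at most $-s\|E\|^2$ to $(LS,S)$.

Since $G_*'=G_*P_*$, we have
$\langle Z,Z'\rangle'=|Z'|^2+\langle Z,Z''+[P_*,Z']\rangle$. Also
$\langle P_*,Z\rangle=\tr(P_*Z)$. So $Z$ and $v$ together contribute
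\[
-\|Z'\|^2-\tfrac12\|\tr(P_*Z)\|^2-a\|v'\|^2+\sqrt a\,(\tr(P_*Z),v)
\le-\|Z'\|^2-a(4\pi^2-\tfrac12)\|v\|^2,
\]
because $v$ has mean zero. To see that $Z'$ controls $Z$, we use the fact that $Z$ is a
derivative. By the Poincar\'e inequality on the flat bundle of endomorphisms, there is a
constant matrix $Y$ commuting with $\Lambda$ such that $\|P-Y\|\le C\|P'\|\le C\|Z\|$. The
matrix $Z$ is self-adjoint for $G$, so $\tr(ZP')=u^{1/2}\tr Z^2\ge c|Z|^2$. As
$\tr(Z(P-Y))$ is periodic,
\[
c\|Z\|^2\le\int_0^1\tr(ZP')\,dx=-\int_0^1\tr\big(Z'(P-Y)\big)\,dx\le C\|Z'\|\,\|Z\| .
\]
Thus $\|Z\|\le C\|Z'\|$.

Finally, let $B$ be $A$ or $A'$. Integration by parts gives
\[
(bB''-\tfrac s2B,B)=-b\|B'+\tfrac12P_*B\|^2
-\tfrac14\big(\tr(P_*^2)\|B\|^2-b\|P_*B\|^2\big).
\]
Both terms are nonpositive. If they vanish for some $B\ne0$, then $b=1$, the matrix $P_*$
has rank one with nonzero eigenvalue $p$, and $B=e^{-px/2}B(0)$. Then \eqref{twist} gives
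$\Lambda B(0)=e^{p/2}B(0)$, so $\Lambda$ is exceptional by Lemma~\ref{hol}. This case was
excluded. Hence the form is negative definite, and by Rellich compactness it is at most
$-c\|B\|^2$.
\end{proof}

\subsection{Convergence and stability of holonomy-rescaled flow}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Lemmas~\ref{circev} and~\ref{circst} and Section~\ref{short}, the solution exists for all
time, $(u,G)$ converges exponentially, and $S$ decays exponentially. In particular $A\to0$.
In the limit, $v=0$ and $Z=0$, so $u_\infty$ and $Y=G_\infty^{-1}G_\infty'$ are constant.
Thus $G_\infty$ is harmonic-Einstein. The equation $E=0$ says $\frac12\tr Y^2=su_\infty$,
and Lemma~\ref{hol} gives $u_\infty=1$.
\end{proof}

\begin{remark}\label{sharp}
The restriction on $b$ is necessary. Suppose $\Lambda$ is exceptional and $b=1$. After
splitting off $\ker P_*$, we may assume that $N=1$, $\Lambda=e^{p/2}$, and $s=p^2/2$. System
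\eqref{torus} preserves the class of data for which $u$, $e^{-px}G$, and $e^{px/2}A$ are
independent of $x$. For such data, put $q=GA^2$. Then $\xi=-\Gamma^0_{00}=pq/(2\nu)$, and
\eqref{lie} gives
\[
\pt A=\frac{p^2q}{2\nu}A,\qquad\pt G=(1+u^{-1})\frac{p^2q}{2\nu}G .
\]
So $q$ increases, and the solution cannot converge to a metric with $A=0$ unless $A$
vanishes initially.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Amann} H.~Amann, \emph{Nonhomogeneous linear and quasilinear elliptic and parabolic
boundary value problems}, in Function Spaces, Differential Operators and Nonlinear Analysis,
Teubner, 1993, 9--126.

\bibitem{BE} J.-P.~Bourguignon and J.-P.~Ezin, \emph{Scalar curvature functions in a
conformal class of metrics and conformal transformations}, Trans. Amer. Math. Soc.
\textbf{301} (1987), 723--736.

\bibitem{Chen} X.~X.~Chen, \emph{Calabi flow in Riemann surfaces revisited: a new point of
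view}, Internat. Math. Res. Notices (2001), 275--297.

\bibitem{DeTurck} D.~DeTurck, \emph{Deforming metrics in the direction of their Ricci
tensors}, J. Differential Geom. \textbf{18} (1983), 157--162.

\bibitem{Ham82} R.~Hamilton, \emph{Three-manifolds with positive Ricci curvature},
J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem{Ham95} R.~Hamilton, \emph{The formation of singularities in the Ricci flow},
Surveys in Differential Geometry II, International Press, 1995, 7--136.

\bibitem{HI} R.~Hamilton and J.~Isenberg, \emph{Quasi-convergence of Ricci flow for a class
of metrics}, Comm. Anal. Geom. \textbf{1} (1993), 543--559.

\bibitem{KW} J.~Kazdan and F.~Warner, \emph{Curvature functions for compact $2$-manifolds},
Ann. of Math. \textbf{99} (1974), 14--47.

\bibitem{Knopf} D.~Knopf, \emph{Convergence and stability of locally $\R^N$-invariant
solutions of Ricci flow}, J. Geom. Anal. \textbf{19} (2009), 817--846; arXiv:0711.3859.

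\bibitem{Koiso} N.~Koiso, \emph{Non-deformability of Einstein metrics}, Osaka J. Math.
\textbf{15} (1978), 419--433.

\bibitem{Lott} J.~Lott, \emph{Dimensional reduction and the long-time behavior of Ricci
flow}, Comment. Math. Helv. \textbf{85} (2010), 485--534.

\bibitem{LS} J.~Lott and N.~\v{S}e\v{s}um, \emph{Ricci flow on three-dimensional manifolds
with symmetry}, Comment. Math. Helv. \textbf{89} (2014), 1--32.

\bibitem{Lunardi} A.~Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic
Problems}, Birkh\"auser, 1995.

\bibitem{PSZ} J.~Pr\"uss, G.~Simonett, and R.~Zacher, \emph{On convergence of solutions to
equilibria for quasilinear parabolic problems}, J. Differential Equations \textbf{246}
(2009), 3902--3931.

\bibitem{Simon} L.~Simon, \emph{Asymptotics for a class of non-linear evolution equations,
with applications to geometric problems}, Ann. of Math. \textbf{118} (1983), 525--571.

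\bibitem{Simonett} G.~Simonett, \emph{Center manifolds for quasilinear reaction-diffusion
systems}, Differential Integral Equations \textbf{8} (1995), 753--796.

\bibitem{SW} M.~Stolarski and A.~Waldron, \emph{Integrable deformations and stability of the
Ricci flow}, arXiv:2604.15198 (2026).

\bibitem{Struwe} M.~Struwe, \emph{Curvature flows on surfaces}, Ann. Sc. Norm. Super. Pisa
Cl. Sci. (5) \textbf{1} (2002), 247--274.

\bibitem{Topping} P.~Topping, \emph{Rigidity in the harmonic map heat flow},
J. Differential Geom. \textbf{45} (1997), 593--610.

\bibitem{Williams} M.~B.~Williams, \emph{Stability of solutions of certain extended Ricci
flow systems}, arXiv:1301.3945 (2013).

\bibitem{Ye} R.~Ye, \emph{Ricci flow, Einstein metrics and space forms}, Trans. Amer. Math.
Soc. \textbf{338} (1993), 871--896.

\end{thebibliography}
\end{document}
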